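# Torsion-freeness is undecidable for groups of 2×2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Rauzy proved that torsion-freeness is undecidable for finitely generated subgroups of $\mathrm{SL}_4(\mathbb Z)$. We prove that it is undecidable in dimension two, the smallest possible, over the ring $\mathbb Z[t,t^{-1}]$. Their theorem follows from our construction by evaluating at $t=\pm1$. Subgroup membership is also undecidable in $\mathrm{SL}_2(\mathbb Z[t,t^{-1}])$. Over $\mathbb Z[t]$ we determine the exact threshold: both problems are decidable in dimension two and undecidable in dimension three. Over $\mathbb Z$, torsion-freeness is undecidable for two-generator groups of a fixed dimension.

## 1. Introduction

The *torsion-freeness problem* for a matrix group $G$ asks whether given elements $h_1,\dots,h_k\in G$ generate a torsion-free group. The *membership problem* asks whether a further given element lies in $\langle h_1,\dots,h_k\rangle$.

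### Previous results

Mihailova [Mi] proved that membership is undecidable in $F_2\times F_2$, and hence in $\mathrm{SL}_4(\mathbb Z)$. Answering a question of Gardam, Dong and Rauzy [DR] proved that torsion-freeness is undecidable in $\mathrm{SL}_4(\mathbb Z)$.

Other recent undecidability results for matrix groups also require dimension at least four. Carvalho [Ca] treats the stabilizer problem in dimension four, improving the bound nine of Breuillard and Kocharyan [BK]. Yang and Zhang [YZ], using work of Kazachkov [Ka], prove that freeness is undecidable in $\mathrm{SL}_{12}(\mathbb Z)$, and for pairs of integer matrices of a larger fixed size.

The group $F_2\times F_2$ has no faithful representation of dimension less than four over any field. So the groups of [Mi] and [DR] cannot be carried to smaller dimensions by enlarging the coefficient ring and embedding this product. As far as we know, neither problem was known to be undecidable in dimension two or three over any finitely generated field. See [Lo] for a survey of membership problems.

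### New results

Put $R=\mathbb Z[t,t^{-1}]$. For an element or a matrix $g$ over $R$, write
$$\operatorname{ev}(g)=(g(1),g(-1)).$$
Let $\mathcal H\subset\mathbb N$ be the halting set.

**Theorem A.** *There are a finitely generated subgroup $H\le \mathrm{SL}_2(R)$, a matrix $\sigma\in\mathrm{SL}_2(\mathbb Z)$ of order $3$, and a computable sequence $g_n\in\mathrm{SL}_2(R)$ such that:*

1. *if $n\in\mathcal H$, then $\sigma^{-1}g_n\in H$, so that $\langle H,g_n\rangle$ contains $\sigma$;*
2. *if $n\notin\mathcal H$, then $\langle H,g_n\rangle$ and its image under $\operatorname{ev}$ are torsion-free.*

*Hence torsion-freeness is undecidable in $\mathrm{SL}_2(\mathbb Z[t,t^{-1}])$, and so is membership in the fixed subgroup $H$.*

Applying $\operatorname{ev}$ recovers the theorem of Dong and Rauzy, now inside the subgroup $\mathrm{SL}_2(\mathbb Z)\times\mathrm{SL}_2(\mathbb Z)$ of $\mathrm{SL}_4(\mathbb Z)$. Theorem A also gives undecidability in $\mathrm{SL}_2(k)$ for every finitely generated field $k$ of characteristic zero that is not a number field.

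The dimension is optimal, since in $\mathrm{GL}_1(\mathbb Q(t))$ both problems reduce by factorization to linear algebra over $\mathbb Z$. The next theorem shows that $R$ cannot be replaced by $\mathbb Z$, or even by $\mathbb Z[t]$.

**Theorem B.** *The torsion-freeness and membership problems for $\mathrm{SL}_d(\mathbb Z[t])$ are decidable for $d\le2$ and undecidable for $d\ge3$.*

Over the integers we obtain the optimal number of generators. (Whether a single integer matrix has finite order is decidable.)

**Theorem C.** *For some fixed $D$, torsion-freeness is undecidable for two-generator subgroups of $\mathrm{SL}_D(\mathbb Z)$, even when one generator is fixed.*

We do not settle the cases $\mathrm{SL}_3(\mathbb Z)$, $\mathrm{SL}_2(\mathbb Q)$ and $\mathrm{SL}_3(\mathbb Q)$.

The main step towards Theorem A is a finiteness result. Write $e_{ij}(r)$ for the elementary matrix with entry $r$ in position $(i,j)$. Let $E\le\mathrm{SL}_2(R)$ be the group generated by all elementary matrices.

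**Theorem D.** *The kernel $K$ of $\operatorname{ev}\colon E\to\mathrm{SL}_2(\mathbb Z)\times\mathrm{SL}_2(\mathbb Z)$ is finitely generated.*

Thus $F_2\times F_2$, although not a subgroup of $\mathrm{SL}_2(R)$, is the quotient of a subgroup by a finitely generated kernel. The idea of pulling undecidability back through such a kernel goes back to Rips [Ri].

## 2. Proof of Theorem D

We let $K$ act on a graph of unimodular vectors (compare [Hu]). We then find a connected subgraph with finite quotient, using descending links in the manner of Bestvina and Brady [BB].

The units of $R$ are $\pm t^k$. The ring map $\operatorname{ev}\colon R\to\mathbb Z^2$ has kernel and image
$$J=(t^2-1)R,\qquad \Lambda=\{(i,j)\in\mathbb Z^2: i\equiv j \bmod 2\}.$$
In this section, a set of vertices of a graph is identified with the subgraph it induces.

### 2.1. The Farey graph

The Farey graph $\mathcal F$ has vertex set $\mathbb Q\cup\{\infty\}$. Reduced fractions $a/c$ and $b/d$ are adjacent when $ad-bc=\pm1$. If $x=\gamma\cdot\infty$ with $\gamma\in\mathrm{SL}_2(\mathbb Z)$, then the neighbours of $x$ form the bi-infinite path $(\gamma\cdot i)_{i\in\mathbb Z}$.

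Let $P_0$ be the triangle $\{0,1,\infty\}$ of the Farey tessellation. Obtain the polygon $P_{k+1}$ from $P_k$ by attaching a Farey triangle to each side. The *depth* $\delta(x)$ is the least $k$ such that $x$ is a vertex of $P_k$. There are finitely many vertices of each depth.

For $k\ge1$, the vertices around $P_k$ alternate between depth $k$ and smaller depth. The construction therefore gives the following facts.

* **(F1)** If $\delta(x)=k\ge1$, then $x$ has exactly two neighbours of depth at most $k$, called its *parents*. They are consecutive, and both have depth less than $k$. If $k\ge2$, one has depth $k-1$ and the other has depth at most $k-2$.
* **(F2)** If $\delta(x)=k\ge 0$, then $x$ has exactly four neighbours of depth at most $k+1$, and they are consecutive. If $k=0$, their depths in order are $1,0,0,1$.

### 2.2. A graph for $E$

Let $\varepsilon=(1,0)^T$. Define a graph $X$ whose vertices are the classes $[v]=R^\times v$ with $v\in E\varepsilon$. Join $[v]$ and $[w]$ when $\det(v,w)\in R^\times$.

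The group $E$ acts transitively on the vertices. It is generated by the stabilizers of the adjacent vertices $[(1,0)^T]$ and $[(0,1)^T]$, so $X$ is connected. Diagonal matrices in $\mathrm{SL}_2(R)$ are products of elementary matrices. Hence the stabilizer of $[\varepsilon]$ in $E$ is the full upper triangular subgroup $B$ of $\mathrm{SL}_2(R)$.

Define an $\operatorname{ev}$-equivariant map on vertices by
$$\pi\colon X\to\mathcal F\times\mathcal F,\qquad \pi[v]=([v(1)],[v(-1)]).$$
The neighbours of a vertex $[g\varepsilon]$, with $g\in E$, are the distinct vertices $[g(r,1)^T]$ for $r\in R$. Their images are
$$\pi[g(r,1)^T]=\big(g(1)\cdot r(1),\ g(-1)\cdot r(-1)\big).\tag{1}$$
So these neighbours form a copy of the graph on $R$ in which $r$ and $r'$ are adjacent when $r-r'$ is a unit. If $\pi[g\varepsilon]=(x,y)$, then the two coordinates of $\operatorname{ev}(r)\in\Lambda$ give positions along the paths of neighbours of $x$ and of $y$.

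**Lemma 1.** *Each nonempty fibre of $\pi$ is a single $K$-orbit. For each vertex $p$, the stabilizer $K_p$ is finitely generated and is transitive on the neighbours of $p$ in any given fibre.*

*Proof.* Clearly $K$ preserves the fibres. Since $K$ is normal in $E$, it suffices to consider $p=[\varepsilon]$ and its fibre.

If $\pi[g\varepsilon]=(\infty,\infty)$, then $g(1)$ and $g(-1)$ are upper triangular. The units $\pm1,\pm t$ evaluate to all four pairs $(\pm1,\pm1)$, so $\operatorname{ev}(g)=\operatorname{ev}(b)$ for some $b\in B$. Then $gb^{-1}\in K$ takes $[\varepsilon]$ to $[g\varepsilon]$.

Next,
$$K_p=\left\{\begin{pmatrix}t^{2k}&j\\0&t^{-2k}\end{pmatrix}:k\in\mathbb Z,\ j\in J\right\}.$$
This group is generated by $\operatorname{diag}(t^2,t^{-2})$ and the four matrices $e_{12}(t^i(t^2-1))$ with $0\le i\le3$. By (1), the neighbours of $p$ in one fibre form a coset of $J$, and $e_{12}(J)$ is transitive on that coset. ∎

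Call a subset of $\Lambda$ a *zigzag* if it has the form $\Lambda\cap(I\times I')$ or $\Lambda\cap(I'\times I)$, where $I,I'$ are intervals of integers with $|I|=2$ and $3\le|I'|\le\infty$. Join two points of $\Lambda$ when they differ by $(\pm1,\pm1)$. A zigzag is then a path containing edges of both slopes $1$ and $-1$.

**Lemma 2.** *If $Z$ is a zigzag, then $\operatorname{ev}^{-1}(Z)$ is connected in the graph on $R$.*

*Proof.* The group $J$ acts on $\operatorname{ev}^{-1}(Z)$ by translations, transitively on each fibre of $\operatorname{ev}$. We have
$$\operatorname{ev}(t^{2k})=(1,1),\qquad\operatorname{ev}(t^{2k+1})=(1,-1),$$
so paths in $Z$ lift. Hence $J$ permutes the components of $\operatorname{ev}^{-1}(Z)$ transitively. As $J$ is abelian, all components have the same stabilizer $J_0$.

Choose $r$ such that $\operatorname{ev}(r)$ and $\operatorname{ev}(r)+(1,1)$ lie in $Z$. For even $m$, both $r+t^m$ and $r+t^{m+2}$ lie in $\operatorname{ev}^{-1}(Z)$ and are adjacent to $r$. Thus $t^m(t^2-1)\in J_0$. An edge of slope $-1$ gives the same conclusion for odd $m$. These elements generate $J$ additively, so $J_0=J$ and there is only one component. ∎

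**Lemma 3.** *Let $Y$ be a connected graph, let $h$ be a function from its vertices to $\mathbb N$, and let $c\in\mathbb N$. Suppose that every vertex $p$ with $h(p)>c$ has no neighbour of the same height, and that its neighbours of smaller height form a connected subgraph. Then any two vertices of $\{h\le c\}$ are joined by a path in $\{h\le c\}$.*

*Proof.* Join them by a path in $Y$. If its maximal height exceeds $c$, take a vertex $p$ on it of that height. The preceding and following vertices are lower than $p$, so we can bypass $p$ through its lower neighbours. This reduces either the maximal height or the number of times it is attained. The process therefore terminates. ∎

### 2.3. A connected subgraph with finite quotient

For a vertex $p$ of $X$, write $\pi(p)=(x,y)$. Write $(x',y')$ for the image of a neighbour of $p$.

**Step 1: $X_1=\{p:\delta(x)\le1\}$ is connected.**

Apply Lemma 3 to $X$ with $h(p)=\delta(x)$ and $c=1$. If $h(p)>1$, then by (F1) no neighbour of $p$ has the same height. By (1) and (F1), the lower neighbours form the set $\operatorname{ev}^{-1}(\Lambda\cap(I\times\mathbb Z))$, where $I$ consists of the positions of the two parents of $x$. This set is connected by Lemma 2.

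**Step 2: $X_2=\{p\in X_1: 3\delta(x)+2\delta(y)\le5\}$ is connected.**

Apply Lemma 3 to $X_1$ with
$$h(p)=3\delta(x)+2\delta(y),\qquad c=5.$$
Suppose $h(p)>5$, so that $\delta(y)\ge2$. A neighbour in $X_1$ of the same height would have $\delta(x')=\delta(x)$ by parity, and hence $\delta(y')=\delta(y)$. This contradicts (F1). By Lemma 2, it remains to show that the lower neighbours of $p$ in $X_1$ form the preimage of a zigzag.

*Case $\delta(x)=1$.* A neighbour lies in $X_1$ exactly when $x'$ is one of the two parents of $x$, which have depth $0$. Such a neighbour is lower exactly when $\delta(y')\le\delta(y)+1$. By (F2) this allows four consecutive values of $y'$. We obtain a zigzag with four points.

*Case $\delta(x)=0$.* By (F2), the possible $x'$ occupy four consecutive positions $I'$, with depths $1,0,0,1$. For a lower neighbour, $y'$ must be a parent of $y$. Let $I$ consist of the positions of these two parents, and consider the four-point zigzag $\Lambda\cap(I'\times I)$.

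Its two middle points have $\delta(x')=0$ and give lower neighbours. Its two endpoints have $\delta(x')=1$. Their first coordinates differ by $3$, so by parity they involve different parents of $y$. At the endpoint with $\delta(y')=\delta(y)-1$, the height is $h(p)+1$. At the endpoint with $\delta(y')\le\delta(y)-2$, it is at most $h(p)-1$. We obtain a zigzag with three points. This completes Step 2.

**Conclusion.** The graph $X_2$ is nonempty, connected, and the preimage under $\pi$ of a finite set. By Lemma 1, there is a finite set $\Omega$ of representatives for its $K$-orbits of vertices. For $p\in\Omega$, the neighbours of $p$ in $X_2$ fall into finitely many $K_p$-orbits. Choose one neighbour from each such orbit, and an element of $K$ taking that neighbour into $\Omega$.

Let $K'$ be generated by these elements and the groups $K_p$ for $p\in\Omega$. It is finitely generated by Lemma 1. The set $K'\Omega$ is closed under passing to neighbours in $X_2$, so it contains every vertex of $X_2$. Thus $K'p=Kp$ for $p\in\Omega$. Since $K_p\le K'$, we get $K'=K$. This proves Theorem D. ∎

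## 3. Torsion in $\mathrm{SL}_2(\mathbb Z)\times\mathrm{SL}_2(\mathbb Z)$

The torsion elements in [DR] exchange the two factors of a product, so they are not available in the image of $\operatorname{ev}$. We give a different reduction, whose torsion element is the image of a constant matrix.

Put
$$S=\langle e_{12}(16),e_{21}(16)\rangle,\qquad \sigma=\begin{pmatrix}-5&7\\-3&4\end{pmatrix}.$$
The matrix $\sigma$ has order $3$ and cyclically permutes the points $1,2,3/2$ of the real projective line. To $e_{12}(16)$, $e_{21}(16)$ and $\sigma$ associate the disjoint sets
$$\{|x|>8\}\cup\{\infty\},\qquad \{|x|<1/8\},\qquad [1,2].$$
Every nontrivial power of one of the three matrices maps the other two sets into its own. By the ping-pong lemma, $S$ is free on its two generators and $\langle S,\sigma\rangle=S*\langle\sigma\rangle$.

By the Novikov–Boone theorem, there are a finitely presented group $Q_0$ and a computable sequence of words $w_n$ with $w_n=_{Q_0}1$ if and only if $n\in\mathcal H$ (see [LS, IV.7]). Put
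$$Q=Q_0*\langle s\rangle,\qquad u_n=[s,w_n],$$
where $s$ has infinite order. In $Q$, the word $u_n$ is trivial if $n\in\mathcal H$ and has infinite order otherwise.

Identify the free group $F$ on the generators of $Q$ with a subgroup of $S$. Mihailova's subgroup is
$$M=\{(u,v)\in F\times F: u=_Qv\}.$$
It is generated by the finitely many pairs $(x,x)$ and $(1,r)$, where $x$ is a generator and $r$ a relator of $Q$ [Mi]. Define
$$L_n=\langle M,\ (\sigma,\sigma u_n)\rangle\le\mathrm{SL}_2(\mathbb Z)\times\mathrm{SL}_2(\mathbb Z).$$

**Lemma 4.** *If $n\in\mathcal H$, then $(\sigma,\sigma)\in L_n$. If $n\notin\mathcal H$, then $L_n$ is torsion-free.*

*Proof.* If $n\in\mathcal H$, then $(1,u_n)\in M$, which gives the first claim.

Suppose $n\notin\mathcal H$. Let $A=\langle a,b\mid a^3,b^3\rangle$. Both $u_n\in Q$ and $a^{-1}b\in A$ have infinite order, so we can form the amalgam
$$Q'=Q*_{u_n=a^{-1}b}A.$$
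The elements $a$ and $b$ are not conjugate in $Q'$. Indeed, the edge stabilizers of the Bass–Serre tree are torsion-free, so each of $a,b$ fixes only the vertex with stabilizer $A$. A conjugating element would therefore lie in $A$. But $a$ and $b$ are distinct in the abelianization of $A$.

Let $V=\langle F,\sigma\rangle=F*\langle\sigma\rangle$. Define $\alpha,\beta\colon V\to Q'$ to be the natural map on $F$, with $\alpha(\sigma)=b$ and $\beta(\sigma)=a$. Then $\alpha(\sigma)=\beta(\sigma u_n)$. Let $\chi\colon V\to\mathbb Z/3$ kill $F$ and send $\sigma$ to $1$. Checking on generators gives
$$\alpha(u)=\beta(v)\quad\text{and}\quad\chi(u)=\chi(v)\qquad\text{for all }(u,v)\in L_n.$$

Suppose $(u,v)\in L_n$ is nontrivial and of finite order. Every element of finite order in $V$ is conjugate to a power of $\sigma$. Since $\chi(u)=\chi(v)$, both $u$ and $v$ are conjugate to the same power. After inverting if necessary, both are conjugate to $\sigma$. The equality $\alpha(u)=\beta(v)$ now makes $b$ conjugate to $a$ in $Q'$, a contradiction. ∎

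## 4. Proof of Theorem A

Since $S$ is free, we can define homomorphisms $\lambda_\pm\colon S\to\mathrm{SL}_2(\mathbb Z[t])\cap E$ by
$$\lambda_\pm(e_{ij}(16))=e_{ij}\big((1\pm t)^4\big).$$
They satisfy $\operatorname{ev}\lambda_+(u)=(u,1)$ and $\operatorname{ev}\lambda_-(u)=(1,u)$. Define the computable sequence
$$g_n=\sigma\,\lambda_-(u_n),\qquad\text{so that}\quad\operatorname{ev}(g_n)=(\sigma,\sigma u_n).$$
For $d\ge2$, regard $\mathrm{SL}_2$ as the upper left block of $\mathrm{SL}_d$.

**Lemma 5.** *Let $H\le\mathrm{SL}_d(R)$ satisfy $\operatorname{ev}(H)=M$. Suppose that $\lambda_-(u)\in H$ for every $u\in F$ with $u=_Q1$. Then assertions (1) and (2) of Theorem A hold for $H$.*

*Proof.* If $n\in\mathcal H$, then $\sigma^{-1}g_n=\lambda_-(u_n)\in H$.

If $n\notin\mathcal H$, then $\operatorname{ev}\langle H,g_n\rangle=L_n$ is torsion-free by Lemma 4. So an element $h\in\langle H,g_n\rangle$ of finite order satisfies $h(1)=I$. Its eigenvalues are roots of unity. The coefficients of its characteristic polynomial are therefore elements of $R$ that are algebraic over $\mathbb Q$, hence constants. Evaluating at $1$ shows that $h$ is unipotent. A unipotent matrix of finite order in characteristic zero is the identity. ∎

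Now take
$$H=\{h\in E:\operatorname{ev}(h)\in M\}.$$
Since $\operatorname{ev}(E)\supseteq S\times S\supseteq M$, there is an exact sequence
$$1\to K\to H\to M\to1.$$
By Theorem D, $H$ is finitely generated, and it satisfies the hypotheses of Lemma 5.

Fix a finite generating set of $H$ once and for all. Appending $g_n$ gives a computable sequence of tuples, and the $n$th tuple generates a torsion-free group exactly when $n\notin\mathcal H$. Also, $\sigma^{-1}g_n\in H$ exactly when $n\in\mathcal H$. This proves Theorem A. ∎

**Remark.** Having torsion is a computably enumerable property, so torsion-freeness in $\mathrm{SL}_2(R)$ is $\Pi^0_1$-complete. The group $V$ has no element of order $2$, so none of the groups $\langle H,g_n\rangle$ contains $-I$. The undecidability results therefore hold in $\mathrm{PSL}_2(R)$ as well.

## 5. Proof of Theorem B

### 5.1. Undecidability in dimension three

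We use the following theorem of Tits [Ti]; see also [Ni, Theorem 3].

> Let $\mathfrak a$ be an ideal of a commutative ring $P$, and let $d\ge3$. The normal closure in the elementary group $E_d(P)$ of $\{e_{ij}(x):x\in\mathfrak a^2\}$ is contained in the subgroup generated by $\{e_{ij}(x):x\in\mathfrak a\}$.

Take $P=\mathbb Z[t]$, $d=3$, $f=t^2-1$ and $\mathfrak a=fP$. Let $N_0\le N$ be the two groups in this statement. Then $\operatorname{ev}(N)=1$.

The ideal $\mathfrak a$ is additively generated by $f^k$ and $tf^k$ for $k\ge1$. For distinct $i,j,l$ we have
$$[e_{ij}(x),e_{jl}(y)]=e_{il}(xy).\tag{2}$$
Hence $N$ is generated by the twelve matrices $e_{ij}(f)$ and $e_{ij}(tf)$.

We claim that $\lambda_+(S)$ and $\lambda_-(S)$ commute modulo $N_0$. Put $c=(1+t)^2$ and $b=(1-t)^4$, so that $bc\in\mathfrak a^2$. By (2), $e_{21}(b)$ commutes modulo $N_0$ with $e_{13}(c)$ and with $e_{32}(c)$. It therefore commutes modulo $N_0$ with their commutator $e_{12}((1+t)^4)$. The same holds with the indices $1$ and $2$ exchanged. The remaining pairs of generators commute exactly, and the claim follows.

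Thus
$$(u,v)\longmapsto\lambda_+(u)\lambda_-(v)N_0$$
is a homomorphism $S\times S\to E_3(P)/N_0$.

Let $H'\le\mathrm{SL}_3(\mathbb Z[t])$ be generated by $N$ and the elements $\lambda_+(u)\lambda_-(v)$, where $(u,v)$ runs over a finite generating set of $M$. Then $H'$ is finitely generated and $\operatorname{ev}(H')=M$. Since $N_0\le H'$, the group $H'$ contains $\lambda_+(u)\lambda_-(v)$ for every $(u,v)\in M$. Lemma 5 applies to $H'$, so both problems are undecidable in every dimension $d\ge3$.

### 5.2. Decidability in dimension two

We use a folding argument in the spirit of Stallings [St] and Kapovich, Weidmann and Myasnikov [KWM].

Let $G=\mathrm{SL}_2(\mathbb Z[t])$, and let $B(\cdot)$ denote the upper triangular subgroup of $\mathrm{SL}_2(\cdot)$. Nagao's theorem (see [Se, II.1.6]) states that
$$\mathrm{SL}_2(\mathbb Q[t])=\mathrm{SL}_2(\mathbb Q)*_{B(\mathbb Q)}B(\mathbb Q[t]).$$
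The group $G$ acts without inversions on the Bass–Serre tree $T$ of this amalgam. Let $o$ be the vertex $\mathrm{SL}_2(\mathbb Q)$. Vertices and edges of $T$ are cosets, and their equality is decidable. The Euclidean algorithm in $\mathbb Q[t]$ computes a path from $o$ to $go$ for any given $g$.

**Lemma 6.** *The edge stabilizers in $G$ embed in $\mathbb Z\times\mathbb Z/2$. Given a vertex $v$, a finitely generated subgroup $U\le G_v$, and edges $e,e'$ at $v$, one can:*

* *decide membership in $U$;*
* *compute generators of the stabilizer $U_e$;*
* *decide whether some element of $U$ takes $e$ to $e'$, and find one if so.*

*Proof.* First let $v=\gamma\,\mathrm{SL}_2(\mathbb Q)$. Replacing $\gamma$ by $\gamma\,\gamma(0)^{-1}$, we may assume that $\gamma(0)=I$. For $h\in G_v$, the matrix $\gamma^{-1}h\gamma$ is constant, so it equals $h(0)$. Thus conjugation by $\gamma$ embeds $G_v$ in $\mathrm{SL}_2(\mathbb Z)$. The action on the edges at $v$ becomes the usual action on $\mathrm{SL}_2(\mathbb Q)/B(\mathbb Q)=\mathbb P^1(\mathbb Q)$.

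The elements of $\mathrm{SL}_2(\mathbb Z)$ taking one given rational point to another form a computable coset of a point stabilizer, and this stabilizer is isomorphic to $\mathbb Z\times\mathbb Z/2$. Every edge has an endpoint of the present type, so the first assertion follows.

In the virtually free group $\mathrm{SL}_2(\mathbb Z)$ one can decide membership in finitely generated subgroups, compute their intersections, and decide whether their cosets meet. These standard algorithms pass to a free subgroup of finite index and use Stallings graphs [St]. They solve all three tasks.

Now let $v=\gamma B(\mathbb Q[t])$. For $h\in G_v$, the diagonal entries $\mu,\mu^{-1}$ of $\gamma^{-1}h\gamma$ are rational, and their sum lies in $\mathbb Z[t]\cap\mathbb Q=\mathbb Z$. Hence $\mu=\pm1$, and $\gamma^{-1}h\gamma=\pm e_{12}(q)$ for some $q\in\mathbb Q[t]$. The edges at $v$ are indexed by $\mathbb Q[t]/\mathbb Q$, on which $h$ acts as translation by $q$. All three tasks are then linear algebra over $\mathbb Z$. ∎

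**The algorithm.** Let $h_1,\dots,h_k,g\in G$ be given, and put $\Gamma=\langle h_1,\dots,h_k\rangle$. Compute a finite subtree $\Sigma\subset T$ containing $o$, $go$ and all the $h_io$.

We maintain a finite set of *arrows*. An arrow goes from a vertex $v$ of $\Sigma$ to a vertex $w$ of $\Sigma$, and carries a label $h\in\Gamma$ with $hv=w$. It may be traversed backwards with label $h^{-1}$. Initially there is an arrow from $o$ to $h_io$ with label $h_i$, for each $i$.

Let $C(v,w)$ be the set of composites of labels along paths of arrows from $v$ to $w$, the empty path included. Then $C(v,v)$ is a subgroup of $G_v$ with a computable finite generating set. Each $C(v,w)$ is empty or a computable left coset of $C(v,v)$.

For oriented edges $e=(v,v')$ and $f=(w,w')$ of $\Sigma$, put
$$C(e,f)=\{h\in C(v,w):he=f\}.$$
By Lemma 6, this set is empty or a computable left coset of a subgroup of $G_e$. We can test whether $C(e,f)\subseteq C(v',w')$: test one representative and its products with the generators of that subgroup. If the inclusion fails, we find some $h\in C(e,f)\setminus C(v',w')$ and add an arrow from $v'$ to $w'$ with label $h$.

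Such a step strictly enlarges $C(\bar e,\bar f)$, where a bar denotes the reversed edge, and shrinks none of the sets. There are finitely many pairs of edges, and subgroups of $\mathbb Z\times\mathbb Z/2$ satisfy the ascending chain condition. So the process stops. At that point
$$C(e,f)=C(\bar e,\bar f)\quad\text{for all }e,f.\tag{3}$$

**Claim.** *On termination, $C(v,w)=\{h\in\Gamma:hv=w\}$ for all vertices $v,w$ of $\Sigma$.*

To prove this, form a graph $Y$ from $\Gamma\times\Sigma$ as follows. When $z,z'$ are both vertices or both oriented edges, identify $(a,z)$ with $(b,z')$ if $b^{-1}a\in C(z,z')$. This is an equivalence relation. It respects origins of edges by definition, and reversal of edges by (3).

The graph $Y$ is connected, because $\Sigma$ is connected and $(ah_i,o)$ is identified with $(a,h_io)$.

The map $Y\to T$ given by $(a,z)\mapsto az$ is locally injective. Indeed, suppose that edges $(a,e)$ and $(b,f)$ have the same origin in $Y$ and the same image in $T$. Let $v,w$ be the origins of $e,f$. Then $b^{-1}a$ lies in $C(v,w)$ and takes $e$ to $f$. So it lies in $C(e,f)$, and the two edges coincide in $Y$.

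A locally injective map from a connected graph to a tree is injective. If $h\in\Gamma$ and $hv=w$, then $(h,v)$ and $(1,w)$ have the same image, so $h\in C(v,w)$. This proves the claim.

By the claim, $g\in\Gamma$ if and only if $g\in C(o,go)$. This decides membership.

For torsion, note that $\Gamma\Sigma$ is a $\Gamma$-invariant subtree. Every element of finite order in $\Gamma$ fixes one of its vertices. So $\Gamma$ is torsion-free if and only if the finitely many groups $C(v,v)$ are torsion-free. By the proof of Lemma 6, there are two cases.

* If $v=\gamma B(\mathbb Q[t])$, then $C(v,v)$ has torsion exactly when it contains $-I$, which we can test.
* Otherwise $C(v,v)$ is given as a finitely generated subgroup of $\mathrm{SL}_2(\mathbb Z)=\mathbb Z/4*_{\mathbb Z/2}\mathbb Z/6$. Run the same algorithm on the tree of this amalgam. There all vertex stabilizers are finite, so the tasks in Lemma 6, termination and the final torsion test are immediate.

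This proves Theorem B. ∎

## 6. Proof of Theorem C

We use the sparse-support wreath product argument of B. H. Neumann and H. Neumann [NN]. Yang and Zhang [YZ] use a related cyclic block construction for the freeness problem.

Regard $L_n$ as a subgroup of $\mathrm{SL}_4(\mathbb Z)$. Let $c_1,\dots,c_{k-1}$ be a fixed list consisting of generators of $M$ followed by their inverses, and let $c_k=(\sigma,\sigma u_n)$. Put $m=2^{k+1}$. The differences $2^i-2^j$, for distinct $i,j\in\{1,\dots,k\}$, are nonzero and pairwise distinct modulo $m$.

Consider
$$W=\mathrm{SL}_4(\mathbb Z)^{\mathbb Z/m}\rtimes\langle\tau\rangle,$$
where $\tau$ has infinite order and shifts the coordinates cyclically. The group $W$ embeds in $\mathrm{SL}_{4m+2}(\mathbb Z)$. The direct power acts block-diagonally on the first $4m$ coordinates, and $\tau$ acts as the direct sum of the cyclic block permutation and the $2\times2$ matrix $e_{12}(1)$.

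Let $b_n$ be the tuple with entry $c_i$ at position $2^i$ for $1\le i\le k$, and the identity elsewhere. Let $B_n\le L_n^{\mathbb Z/m}$ be the group generated by its $m$ shifts. Then
$$\langle\tau,b_n\rangle=B_n\rtimes\langle\tau\rangle.$$
If $n\notin\mathcal H$, this group is torsion-free by Lemma 4.

Suppose $n\in\mathcal H$. For $i\ne j$, take the shifts of $b_n$ that move positions $2^i$ and $2^j$, respectively, to $0$. Their supports meet at most in $0$. Their commutator is therefore $[c_i,c_j]$ at position $0$ and trivial elsewhere. Since $B_n$ projects onto $L_n$ at position $0$ and is invariant under shifts, it contains $[L_n,L_n]^{\mathbb Z/m}$.

Modulo $[L_n,L_n]$, every coordinate of the product of all $m$ shifts of $b_n$ equals
$$c_1\cdots c_k\equiv c_k=(\sigma,\sigma)(1,u_n).$$
Moreover $(1,u_n)=[(s,s),(1,w_n)]\in[M,M]$, because $w_n=_Q1$. Hence $B_n$ contains the constant tuple with value $(\sigma,\sigma)$, which has order $3$.

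Thus $\langle\tau,b_n\rangle$ is torsion-free exactly when $n\notin\mathcal H$. The dimension $D=4m+2$ and the matrix $\tau$ do not depend on $n$. ∎
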